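# Guess and Refute: A Short Proof That a Follower Can Learn to Manipulate a Commitment Optimizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Deng, Gan and Li proved that the follower in a Stackelberg game can find an optimal payoff matrix to misreport in polynomial time, without knowing the leader's payoffs, using only a yes/no equilibrium oracle. We give a short proof of this theorem at full strength. Given any guess of the leader's matrix, polynomially many queries either produce an optimal misreport or expose two outcomes that the guess ranks incorrectly. The second outcome is a separating hyperplane, so the ellipsoid method finishes the proof. No earlier result about Stackelberg games is assumed.

## 1. Introduction

### 1.1 The theorem

Let $\Delta$ be the probability simplex in $\mathbb R^m$, with vertices $e_1,\dots,e_m$. All matrices are $m\times n$. We view column $j$ of a matrix $A$ as the function $a_j(x)=\sum_i x_iA_{ij}$ on $\Delta$, and likewise for other letters. Conversely, an affine function on $\Delta$ defines a column through its values at the vertices. We write $\|A\|=\max_{i,j}|A_{ij}|$. *Size* means binary encoding length.

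The leader has a rational payoff matrix $A$, which is hidden. The follower has a rational payoff matrix $F$, but may announce any matrix $B$, called a *report*.

- A *profile* is a pair $(x,j)\in\Delta\times[n]$. It is *$B$-feasible* if $b_j(x)=\max_k b_k(x)$.
- A *strong Stackelberg equilibrium* (SSE) of $(A,B)$ is a profile that maximizes $a_j(x)$ among the $B$-feasible profiles. We denote this maximum by $V(B)$.
- A profile is *inducible* if it is an SSE of $(A,B)$ for some real matrix $B$.
- An *optimal manipulation* is a report $B$ together with an SSE $(x,j)$ of $(A,B)$ that maximizes $f_j(x)$ among all inducible profiles.

The follower has access to $A$ only through the *SSE oracle*. Given a report $B$ and a profile, the oracle accepts if the profile is an SSE of $(A,B)$, and rejects otherwise.

**Theorem** (Chen, Deng, Gan and Li [2]). *A deterministic algorithm, given $F$ and the SSE oracle, computes an optimal manipulation. Its running time and number of queries are polynomial in the sizes of $A$ and $F$.*

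The solution is exact. We assume neither nondegeneracy nor a known bound on the size of $A$.

### 1.2 Previous work

Birmpas et al. [1] solved the problem when $A$ is known. They showed that a profile is inducible exactly when it gives the leader at least her maximin value, and that an inducing report can be found in polynomial time.

For hidden $A$, the only proof I know of is the original one [2]. It first learns the gradient direction of each column of $A$, using auxiliary reports called maximin-covers. It then learns the relative scales and offsets of the columns from two "reference pairs" per column. Finally it builds a surrogate game and applies [1]. Some of these quantities cannot always be learned, so several degenerate cases need separate treatment. The proof has more than thirty lemmas and theorems and five appendices.

### 1.3 What is new

The contribution is the proof. We never try to measure a parameter of $A$. We only test a *guess* $G$, which may be any rational matrix.

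A *refutation* of $G$ is a pair of rational profiles $(x,j)$ and $(z,k)$ such that

$$
a_j(x)\ge a_k(z)\quad\text{and}\quad g_j(x)\le g_k(z),\qquad\text{with at least one inequality strict.}\tag{1}
$$

**Proposition.** *There is a deterministic procedure $\mathrm{Test}$ that, given $F$, a guess $G$ and the SSE oracle, returns either an optimal manipulation or a refutation of $G$. Its running time is polynomial in the sizes of $A$, $F$ and $G$. It needs no bound on the size of $A$.*

The Proposition takes three elementary lemmas (Sections 2–4). A refutation linearly separates $G$ from $A$, so the Theorem follows at once (Section 5). Covers, reference pairs and searches for exact ties all disappear. We also never have to decide which features of $A$ are learnable. I do not claim a better polynomial than that of [2].

Several ideas are borrowed.

- Running the ellipsoid method over hypotheses, with mistakes as cuts, is a known technique; see Maass and Turán [5] and Jabbari et al. [4]. There the learner is handed a counterexample. Here we must produce one from yes/no answers, and must also certify optimality when none appears.
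- The first probes in Section 2 are from [2], and the report in Lemma 1 adapts the one in [2, §4.1].
- The report in Lemma 3 has the form used in [1]. We read its parameters directly off a minimax strategy.

### 1.4 Tools

We use two general facts. The first is that rational linear programs, including zero-sum games, can be solved in polynomial time. In particular, their optimal values have polynomial size.

The second is the textbook ellipsoid theorem. A *separation oracle* for $P\subseteq\mathbb R^d$ takes $q\in\mathbb Q^d$. It either asserts that $q\in P$, or returns a rational linear functional $\psi$ with $\psi(p)>\psi(q)$ for all $p\in P$.

**Ellipsoid theorem** ([3, Theorem 6.4.1]; see also [6, Theorem 14.1]). *Let $P\subseteq\mathbb R^d$ be a polyhedron, not necessarily full-dimensional, defined by rational inequalities each of size at most $\varphi$. Given $d$, $\varphi$ and a separation oracle for $P$, a deterministic algorithm finds a point of $P$, or asserts that $P$ is empty, in oracle-polynomial time in $d+\varphi$.*

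Thus a polynomial-time separation oracle gives a polynomial-time algorithm. We need only the case where $P$ is a single point.

## 2. Checking a predicted equilibrium

Fix a guess $G$ throughout Sections 2–4. **As soon as $\mathrm{Test}$ finds a refutation, it returns it and stops.**

All queries are made in batches called *probes*. A probe consists of a report $B$ and a finite set $X$ of $B$-feasible profiles, each of which is submitted to the oracle with $B$. The probe *hits* if at least one profile is accepted. In that case the accepted profiles are exactly the best members of $X$ according to $A$. This gives the following rule.

> **Probe rule.** If a probe hits, then either we obtain a refutation, or the accepted profiles are exactly the best members of $X$ according to $G$.

Indeed, if an accepted profile is not $G$-best, pair it with a $G$-best one. If a $G$-best profile is rejected, pair it with an accepted one. Either pair satisfies (1), with the accepted profile listed first.

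$\mathrm{Test}$ begins with one probe for each column $j$. The report has $b_j=1$ and all other columns zero, and $X=\{(e_i,j):i\in[m]\}$. This probe always hits. We may therefore assume from now on that $a_j$ and $g_j$ have the same set $I_j$ of maximizing rows. Consequently,

$$
a_j\text{ and }g_j\text{ are both maximized exactly on the known face }T_j=\operatorname{conv}\{e_i:i\in I_j\}.\tag{2}
$$

Call column $j$ *aligned* if $a_j=\rho g_j+\beta$ on $\Delta$ for some $\rho>0$ and $\beta\in\mathbb R$. To test alignment, we make $j$ a best response only at points where $g_j$ is at least $\varepsilon$ below its maximum. We then ask whether the leader is indifferent among certain points where the shortfall is exactly $\varepsilon$.

**Lemma 1.** *Given a rational report $B$, a column $j$ with $T_j\ne\Delta$, and a rational $\varepsilon\in(0,1]$, we can construct in polynomial time a probe $\Pi(B,j,\varepsilon)$ with the following properties.*

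1. *If it hits and yields no refutation, then column $j$ is aligned.*
2. *If $V(B)<\max_\Delta a_j$, then it hits for all $\varepsilon\le\varepsilon_0$, where $\varepsilon_0>0$ is a rational of size polynomial in the sizes of $A$, $B$ and $G$.*

*Proof.* Define the true and guessed losses by

$$
\lambda=\max_\Delta a_j-a_j,\qquad \ell=\kappa\,\big(\max_\Delta g_j-g_j\big),
$$

where $\kappa>0$ is chosen so that $\min_{i\notin I_j}\ell(e_i)=1$. Write $\lambda_i=\lambda(e_i)$ and $\ell_i=\ell(e_i)$. By (2), both numbers are zero for $i\in I_j$ and positive otherwise.

By linear programming, find a point $p$ minimizing $\max_k b_k$ over $T_j$. Subtract a constant from all entries of $B$ so that this minimum is $0$. This does not change the feasible profiles. The probe uses the report $C$ given by

$$
c_j(z)=\frac{\ell(z)}{\varepsilon}-1,\qquad c_k(z)=\sum_{i\in I_j}z_iB_{ik}\quad(k\ne j),
$$

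and the profiles $(x^i,j)$ for $i\notin I_j$, where

$$
x^i=\Big(1-\frac{\varepsilon}{\ell_i}\Big)p+\frac{\varepsilon}{\ell_i}\,e_i .
$$

We have $\ell(x^i)=\varepsilon$ and $\lambda(x^i)=\varepsilon\lambda_i/\ell_i$. These profiles are $C$-feasible, because for $k\ne j$,

$$
c_j(x^i)=0\ge(1-\varepsilon/\ell_i)\,b_k(p)=c_k(x^i).
$$

*Part 1.* All the probed profiles have the same payoff under $G$. By the probe rule, all are accepted. Hence $\lambda_i/\ell_i$ is the same for all $i\notin I_j$, so $\lambda$ is a positive multiple of $\ell$.

*Part 2.* Put

$$
M=\max_\Delta a_j,\qquad \gamma=M-V(B)>0,\qquad \rho=\min_{i\notin I_j}\frac{\lambda_i}{\ell_i},\qquad K=1+\|B\|,
$$

and let

$$
\varepsilon\le\varepsilon_0:=\min\Big\{\frac1{2K},\ \frac{\gamma}{\rho+2K\|A\|}\Big\}.
$$

The number $\varepsilon_0$ has polynomial size, since $V(B)$ is the value of a linear program with data from $A$ and $B$.

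The best probed profile pays the leader $M-\rho\varepsilon$. We show that no $C$-feasible profile $(z,k)$ pays her more.

Write $z=(1-\delta)z'+\delta z''$, where $\delta\in[0,1]$, $z'\in T_j$, and $z''\in\Delta$ is supported outside $I_j$. Then

$$
\ell(z)\ge\delta\qquad\text{and}\qquad c_{k'}(z)=(1-\delta)\,b_{k'}(z')\quad\text{for all }k'\ne j.
$$

The profile $(z',j)$ pays $M>V(B)$, so it is not $B$-feasible. Therefore

$$
\max_{k'\ne j}b_{k'}(z')=\max_{k'}b_{k'}(z')\ge0.\tag{3}
$$

Suppose $k=j$. Feasibility and (3) give $c_j(z)\ge0$, that is, $\ell(z)\ge\varepsilon$. Hence $\lambda(z)\ge\rho\,\ell(z)\ge\rho\varepsilon$, as required.

Suppose $k\ne j$. Then $\delta/\varepsilon-1\le c_j(z)\le c_k(z)\le\|B\|$, so $\delta\le K\varepsilon<1$. As $1-\delta>0$, the index $k$ maximizes $b_{k'}(z')$ over $k'\ne j$. By (3), $(z',k)$ is $B$-feasible. Hence

$$
a_k(z)\le a_k(z')+2\delta\|A\|\le M-\gamma+2K\|A\|\varepsilon\le M-\rho\varepsilon.\qquad\blacksquare
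$$

Lemma 1 needs a report that holds the leader below the maximum of the column. The key observation is that we never have to search for one. Whenever the alignment of a column matters, the report being examined already has this property.

**Lemma 2.** *Given a rational report $B$ and a rational SSE $(x,j)$ of $(G,B)$, we can in polynomial time either refute $G$ or establish both of the following.*

- (a) *$(x,j)$ is an SSE of $(A,B)$.*
- (b) *Every $z\in\Delta$ with $a_j(z)\ge a_j(x)$ satisfies $g_j(z)\ge g_j(x)$.*

*Proof.* For each $k$ such that the polytope $\{z:(z,k)\text{ is }B\text{-feasible}\}$ is nonempty, compute a point $z^k$ maximizing $g_k$ over it. Probe $B$ with $(x,j)$ and all the profiles $(z^k,k)$.

*Suppose the probe hits* and yields no refutation. Since $(x,j)$ is $G$-best, it is accepted, which is (a). If $x\in T_j$, then (b) follows from (2). Otherwise $V(B)=a_j(x)<\max_\Delta a_j$. Run $\Pi(B,j,\varepsilon)$ for $\varepsilon=1,\frac12,\frac14,\dots$ until it hits. By Lemma 1, this takes polynomially many rounds, and it either refutes $G$ or shows that column $j$ is aligned. Alignment implies (b).

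*Suppose the probe does not hit.* Let $(z,k)$ be an SSE of $(A,B)$, which the algorithm does not know. By the choice of $z^k$, and because $(z^k,k)$ was rejected,

$$
g_k(z^k)\ge g_k(z)\qquad\text{and}\qquad a_k(z^k)<a_k(z).
$$

So column $k$ is not aligned. Also $z\notin T_k$, since otherwise the first inequality and (2) would give $z^k\in T_k$, contradicting the second. Thus $V(B)=a_k(z)<\max_\Delta a_k$.

For $\varepsilon=1,\frac12,\frac14,\dots$, run $\Pi(B,k',\varepsilon)$ for every column $k'$ with $T_{k'}\ne\Delta$. By Lemma 1, the probe for column $k$ hits within polynomially many rounds. Since that column is not aligned, the probe refutes $G$. $\blacksquare$

We call the procedure of Lemma 2 *checking $(x,j)$ under $B$*.

## 3. Inducing a profile in the guessed game

This section makes no queries. Solve the zero-sum game $G$ to obtain its value $w$ and optimal mixed strategies $\bar x$ and $y$. They satisfy

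$$
g_k(\bar x)\ge w\ \text{ for all }k,\qquad\quad \sum_k y_k\,g_k(z)\le w\ \text{ for all }z\in\Delta.\tag{4}
$$

Let $S=\{k:y_k>0\}$. Taking $z=\bar x$ in (4) shows that $g_k(\bar x)=w$ for all $k\in S$. Fix one index $s\in S$.

**Lemma 3.** *Given a rational profile $(x,j)$ with $g_j(x)\ge w$, we can compute in polynomial time a report $B[x,j]$ with the following properties.*

1. *$(x,j)$ is an SSE of $(G,B[x,j])$.*
2. *If $g_j(x)\le g_j(\bar x)$, then $(\bar x,s)$ is $B[x,j]$-feasible.*

*Proof.* Put $h_j(z)=g_j(x)-g_j(z)$, and $h_k(z)=w-g_k(z)$ for $k\ne j$. By (4) and $g_j(x)\ge w$,

$$
\sum_{k\in S}y_k\,h_k(z)\ge0\qquad\text{for all }z\in\Delta.\tag{5}
$$

Choose $r\in S$ maximizing $h_r(x)$, where $r=j$ is allowed. Define the report by

$$
b_j=h_r+\frac{h_j}{y_r},\qquad b_k=h_k\ \ (k\in S\setminus\{j\}),\qquad b_k=-1\ \ (k\notin S\cup\{j\}).
$$

*Part 1.* We have $b_j(x)=h_r(x)=\max_{k\in S}h_k(x)$, which is nonnegative by (5). So $(x,j)$ is feasible.

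Next we claim that $\max_k b_k(z)\ge0$ for every $z$. This is clear if $h_k(z)\ge0$ for some $k\in S\setminus\{j\}$. Otherwise (5) forces $j\in S$ and $h_j(z)\ge0$. Dropping negative terms from (5) then gives

$$
0\le y_rh_r(z)+h_j(z)=y_rb_j(z),
$$

which proves the claim.

Now let $(z,k)$ be feasible. Then $b_k(z)\ge0$, so $k\in S\cup\{j\}$. If $k\ne j$, or if $k=j=r$, then $b_k$ is a positive multiple of $h_k$, so $h_k(z)\ge0$. If $k=j\ne r$, then $b_j(z)\ge b_r(z)=h_r(z)$, so again $h_k(z)\ge0$. In every case $g_k(z)\le g_j(x)$. Thus $(x,j)$ is an SSE.

*Part 2.* The hypothesis and (4) give $h_k(\bar x)\le0$ for all $k$. By (5), equality holds for all $k\in S$. Hence $b_k(\bar x)\le0$ for all $k$, and $b_s(\bar x)=0$. $\blacksquare$

## 4. Proof of the Proposition

After the initial probes that establish (2), $\mathrm{Test}$ computes $w,\bar x,y,s$ and makes at most $3n+1$ checks. We describe the checks and what follows if none of them refutes $G$. Let $\tau=a_s(\bar x)$, a number used only in the analysis.

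**Step 1.** *For each $j$, check $(\bar x,j)$ under $B[\bar x,j]$.*

By Lemma 3, $(\bar x,s)$ is feasible under each of these reports. So Lemma 2(a) gives $a_j(\bar x)\ge\tau$ for all $j$. The leader can therefore secure $\tau$ against any report by playing $\bar x$. Hence

$$
\text{every inducible profile }(z,j)\text{ satisfies }a_j(z)\ge\tau.\tag{6}
$$

**Step 2.** *For each $j$ such that $g_j$ takes the value $w$ on $\Delta$, compute $u^j\in\Delta$ with $g_j(u^j)=w$. Check both $(u^j,j)$ and $(\bar x,s)$ under $B[u^j,j]$.*

These checks are legitimate. By Lemma 3, the first profile is an SSE of $(G,B[u^j,j])$ and the second is feasible. Both pay $w$ under $G$, so the second is also an SSE.

By Lemma 2(a), both are SSEs of $(A,B[u^j,j])$, so $a_j(u^j)=\tau$. Lemma 2(b) now gives

$$
a_j(z)\ge\tau\ \Longrightarrow\ g_j(z)\ge w\qquad\text{for all }z\in\Delta.\tag{7}
$$

If $g_j$ never takes the value $w$, then $g_j>w$ on all of $\Delta$, because $g_j(\bar x)\ge w$ and $\Delta$ is connected. So (7) holds for every $j$.

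**Step 3.** *Solve $n$ linear programs to find a profile $(x^*,j^*)$ maximizing $f_j(x)$ over the set*

$$
D=\{(x,j):g_j(x)\ge w\}.
$$

*Check it under $B[x^*,j^*]$, and return this report and profile.*

The set $D$ is nonempty by (4). By Lemma 2(a), the returned profile is an SSE of $(A,B[x^*,j^*])$. By (6) and (7), $D$ contains every inducible profile. So the output is an optimal manipulation.

Every report and profile checked in Steps 1–3 is computed from $F$ and $G$ in polynomial time, and each check takes polynomial time by Lemma 2. No step uses a bound on the size of $A$. $\blacksquare$

## 5. Proof of the Theorem

First suppose that we know a bound $L$ on the total size of $A$ and $F$. The polyhedron $P=\{A\}\subseteq\mathbb R^{mn}$ is defined by inequalities of size $O(L)$. Run the ellipsoid algorithm on $P$. Whenever it asks about a point $G$, run $\mathrm{Test}$ on $G$.

- If $\mathrm{Test}$ returns a manipulation, output it and stop.
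- If $\mathrm{Test}$ returns a refutation $(x,j),(z,k)$, answer with the linear functional
$$
\psi(U)=\sum_i x_iU_{ij}-\sum_i z_iU_{ik}.
$$
By (1), $\psi(A)\ge0\ge\psi(G)$, with at least one inequality strict. So this is a valid separation answer.

Each answer takes time polynomial in $L$ and the size of $G$. By the ellipsoid theorem, within time polynomial in $L$ either we have stopped or the algorithm outputs $A$. In the latter case, run $\mathrm{Test}$ on $G=A$. This guess has no refutation, so $\mathrm{Test}$ returns a manipulation. Either way we obtain an optimal manipulation within $t(L)$ steps, for a fixed polynomial $t$.

If no bound is known, try $L=1,2,4,\dots$, abandoning each attempt if it fails or exceeds $t(L)$ steps. Since $\mathrm{Test}$ does not use $L$, any manipulation it returns is optimal, even when $L$ is too small. We succeed at the latest when $L$ first reaches or exceeds the true size. The total time, and hence the number of queries, is polynomial in the sizes of $A$ and $F$. $\blacksquare$
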